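\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Int}{\mathit{int}}
\newcommand{\Cl}{\mathit{cl}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\EL}{\mathsf{EL}_{K,\Box}}
\newcommand{\ELB}{\mathsf{EL}_{K,\Box,B}}
\newcommand{\SEL}{\mathsf{SEL}_{K,\Box,B}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cont}{\mathfrak{c}}

\title{Knowledge, Knowability, and Belief over a Fixed Space of Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjorndahl and \"Ozg\"un introduced a logic of knowledge, knowability, and belief and proved it complete for the class of all topological subset spaces \cite{BO}. We ask when a \emph{single} space, fixed in advance, realizes every consistent theory. Let $X$ be metrizable, or generalized ordered, or locally compact and monotonically normal, or locally connected and Tychonoff. We prove that the logic is complete for $X$ if and only if it is strongly complete for $X$, and that this happens exactly when the isolated points of $X$ are not dense. The same holds for the four weaker logics of belief in \cite{BO}. For the last three classes the result appears to be new even for $\mathsf{S4}$. In particular, it removes local compactness from the McKinsey--Tarski theorem for ordered spaces and strengthens its conclusion to strong completeness. We then refute, in ZFC, two natural further extensions: there are first-countable spaces without isolated points, one compact Hausdorff and one monotonically normal, for which even completeness fails.
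\end{abstract}

\section{Introduction}

In topological epistemology, open sets stand for the pieces of evidence an agent might acquire. Bjorndahl and \"Ozg\"un \cite{BO} use this idea to rework Stalnaker's account of belief \cite{Stal}, separating what is known from what is knowable. Their main theorem says that the resulting logic, $\SEL$, is sound and complete for the class of all topological subset spaces.

That theorem allows the space to depend on the formula to be satisfied. In an application, however, the space usually comes first: an agent measures a real quantity, or an element of some other ordered field, or a position in a continuum. Such a choice might validate principles that $\SEL$ does not prove. It might also exclude an infinite theory while admitting each of its finite parts. We want to know for which spaces neither of these things happens.

This question connects the work of \cite{BO} with a much older line of research. McKinsey and Tarski \cite{MT} proved that $\mathsf{S4}$ is complete for every separable metrizable space that is \emph{crowded}, that is, has no isolated points. Rasiowa and Sikorski \cite{RS} removed separability, and the logics of all metrizable spaces were determined in \cite{BGLmetric}. Kremer \cite{Kremer} obtained \emph{strong} completeness for every crowded metrizable space. Goldblatt and Hodkinson \cite{GH20} added the universal modality for the zero-dimensional ones. On the epistemic side, Baltag, Bezhanishvili and Fern\'andez Gonz\'alez \cite{BBF} proved single-space completeness theorems for topological evidence logics, again over crowded metrizable spaces. Beyond metrizability, the closest result we know is due to Bezhanishvili, Bezhanishvili, Lucero-Bryan and van Mill \cite{BBLM}: $\mathsf{S4}$ is complete for every crowded \emph{locally compact} generalized ordered space.

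We give an exact criterion for both completeness and strong completeness of $\SEL$ in four classes of spaces (Theorem \ref{thm:main}). For metrizable spaces this is a modest extension of Kremer's theorem. The substance lies in the other three classes: all generalized ordered spaces, all locally compact monotonically normal spaces, and all locally connected Tychonoff spaces. The proof labels a space along the binary tree together with its branches, an idea we take from Kremer \cite{Kremer} (see also \cite{BGLabove}). Without a metric we cannot make regions shrink to points along a branch. We isolate a weaker condition that is enough, and show how to meet it in each class.

One would like a single familiar hypothesis in place of a list. Monotone normality is the natural candidate, since metrizable and generalized ordered spaces both have it. Another is first countability, which excludes the known obstructions coming from extremally disconnected spaces or from spaces of finite modal Krull dimension \cite{Krull}. We show that these two hypotheses do not suffice even together, and that first countability together with compactness does not suffice either (Theorem \ref{thm:limits}).

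Section \ref{sec:kkb} recalls the logics and their semantics. Section \ref{sec:main} presents the main theorem and its limits, Section \ref{sec:weak} treats the weaker logics of belief, and Section \ref{sec:dis} discusses what remains open. The longer proofs are in Appendix \ref{app}.

\section{Knowledge, Knowability, and Belief}\label{sec:kkb}

\subsection{The systems}

Fix a countably infinite set of primitive propositions. The language $\cL_{K,\Box,B}$ is built from them using the Boolean connectives and the modalities $K$ (knowledge), $\Box$ (knowability) and $B$ (belief). Its fragments are named by their modalities, and $\Diamond$ abbreviates $\neg\Box\neg$.

The logic $\EL$ consists of $\mathsf{S5}$ for $K$, $\mathsf{S4}$ for $\Box$, and the scheme $K\phi\to\Box\phi$. Adding the four schemes on the left of Table \ref{tbl:ax} gives $\ELB$. Adding (wF) and (CB) to $\ELB$ gives $\SEL$. A set of formulas is \textbf{consistent} in a logic if the logic refutes no finite conjunction of its members.

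\begin{table}[htp]
\centering
\begin{tabular}{ll@{\qquad}ll}
\toprule
(K$_B$) & $B(\phi\to\psi)\to(B\phi\to B\psi)$ & (D$_B$) & $B\phi\to\neg B\neg\phi$\\
(sPI) & $B\phi\to KB\phi$ & (wF) & $B\phi\to\Diamond\phi$\\
(KB) & $K\phi\to B\phi$ & (CB) & $B(\Box\phi\lor\Box\neg\Box\phi)$\\
(RB) & $B\phi\to B\Box\phi$ & &\\
\bottomrule
\end{tabular}
\caption{The schemes for belief from \cite{BO}}\label{tbl:ax}
\end{table}

\subsection{Topological subset models}

A \textbf{model} on a nonempty topological space $X$ is given by a valuation $v$ assigning a subset of $X$ to each primitive proposition. Formulas are evaluated at \textbf{scenarios} $(x,U)$, where $U$ is open and $x\in U$. The \emph{epistemic range} $U$ is the evidence the agent has. Write $\val{\phi}^U=\{y\in U:(y,U)\models\phi\}$. The Boolean clauses are classical, and
\[
\begin{array}{lcl}
(x,U)\models p &\text{iff}& x\in v(p),\\
(x,U)\models K\phi &\text{iff}& \val{\phi}^U=U,\\
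(x,U)\models\Box\phi &\text{iff}& x\in\Int(\val{\phi}^U),\\
(x,U)\models B\phi &\text{iff}& U\subseteq\Cl(\Int(\val{\phi}^U)).
\end{array}
\]
Thus $B\phi$ and $K\Diamond\Box\phi$ are true at the same scenarios.

\begin{theorem}[\cite{Bj,BO}]\label{thm:BO}
The formulas of $\cL_{K,\Box,B}$, of $\cL_{K,\Box}$, and of $\cL_B$ that are true at all scenarios of all models are exactly the theorems of $\SEL$, of $\EL$, and of $\mathsf{KD45}_B$, respectively.
\end{theorem}

A logic is \textbf{complete for $X$} if each consistent formula is true at some scenario of some model on $X$. It is \textbf{strongly complete for $X$} if the same holds for each consistent set of formulas.

For general topology we refer to \cite{Eng}. A \textbf{generalized ordered space}, or \textbf{GO-space}, is a subspace of a linearly ordered set with its order topology. In such a space open rays are open and the convex open sets form a base. A $T_1$ space is \textbf{monotonically normal} if to each point $x$ and open $V\ni x$ one can assign an open set $\mu(x,V)$, with $x\in\mu(x,V)\subseteq V$, so that
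\[
\mu(x,V)\cap\mu(x',V')\neq\emptyset\quad\text{implies}\quad x\in V'\text{ or }x'\in V.
\]
This property implies normality and is inherited by subspaces; see \cite{Gru}. We use one deep result about it.

\begin{theorem}[Rudin \cite{Rudin}]\label{thm:rudin}
Every compact monotonically normal space is a continuous image of a compact linearly ordered space.
\end{theorem}

\section{Completeness for a Single Space}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a nonempty space of one of the following kinds:
\begin{enumerate}
\item[(a)] a metrizable space;
\item[(b)] a GO-space;
\item[(c)] a locally compact monotonically normal space;
\item[(d)] a locally connected Tychonoff space.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(1)] the isolated points of $X$ are not dense in $X$;
\item[(2)] $\SEL$ is complete for $X$;
\item[(3)] $\SEL$ is strongly complete for $X$.
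\end{enumerate}
\end{theorem}

So $\SEL$ is strongly complete for every ordered field, for every nonempty crowded subspace of a linearly ordered space, and for every nondegenerate locally connected Hausdorff continuum. No bound on weight or character is needed.

\subsection{Dissections}

Picture an inquiry in which each question has two verifiable answers. Asking it divides the current region into two open parts and a residue, on which neither answer is ever obtained. The following definition describes inquiries rich enough to realize any theory. Its name recalls the dissection lemma of \cite{MT}.

We write $s,t$ for finite binary sequences, $b$ for infinite ones, and $\sigma$ for either. The initial segment relation is $\sqsubseteq$, and $b|n$ is the initial segment of $b$ of length $n$.

\begin{definition}
Let $(U_s)$ be a family of open sets such that $U_{s0}$ and $U_{s1}$ are disjoint subsets of $U_s$ for all $s$. Put
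\[
F_s=U_s\setminus(U_{s0}\cup U_{s1}),\qquad F_b=\bigcap_n U_{b|n},\qquad H_\sigma=F_\sigma\setminus\Int(F_\sigma).
\]
The family is a \textbf{dissection} of $U_\emptyset$ if
\begin{enumerate}
\item[(D1)] $H_\emptyset\ne\emptyset$, and $H_s\subseteq\Cl(H_{s0})\cap\Cl(H_{s1})$ for every $s$;
\item[(D2)] $H_b\subseteq\Cl\bigl(\bigcup_n H_{b|n}\bigr)$ for every $b$.
\end{enumerate}
A nonempty open set is \textbf{dissectible} if each of its nonempty open subsets contains an open set that has a dissection.
\end{definition}

The sets $F_\sigma$ partition $U_\emptyset$, and $U_s$ is the union of the $F_\sigma$ with $s\sqsubseteq\sigma$. By (D1), $H_s\subseteq\Cl(H_t)$ whenever $s\sqsubseteq t$, so every $H_t$ is nonempty. The sets $F_b$ may be empty, or may have interior. Condition (D2) replaces the metric requirement that diameters tend to zero.

\subsection{Technical results}

Theorem \ref{thm:main} rests on one logical and one topological fact. The first is proved in Appendix \ref{app:logic}, the second in Appendices \ref{app:cut} and \ref{app:lc}.

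\begin{proposition}\label{pro:logic}
If a topological space $X$ has a dissectible open set, then $\EL$ is strongly complete for $X$.
\end{proposition}

\begin{proposition}\label{pro:top}
Every nonempty crowded space of one of the kinds (a)--(d) has a dissectible open set.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). The complement of the closure of the set of isolated points is a nonempty crowded open subspace, of the same kind as $X$. By Propositions \ref{pro:logic} and \ref{pro:top}, $\EL$ is strongly complete for $X$. Let $\Gamma$ be $\SEL$-consistent, and obtain $\Gamma'$ by replacing $B$ with $K\Diamond\Box$ throughout. By Theorem \ref{thm:BO}, each finite subset of $\Gamma$, and hence of $\Gamma'$, is satisfiable in some model. So $\Gamma'$ is $\EL$-consistent and is satisfied in a model on $X$. The same scenario satisfies $\Gamma$. This proves (3), which implies (2).

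If (1) fails, then $\Box\Diamond p\to\Diamond\Box p$ is valid on $X$, because an isolated point in the closure of a set lies in the interior of that set. This formula can be falsified on the two-point indiscrete space, so it is not a theorem. Hence (2) fails.
\end{proof}

\begin{corollary}
Let $X$ be of one of the kinds (a)--(d), and suppose that its isolated points are not dense. Then $\mathsf{KD45}_B$ is strongly complete for $X$. So is $\mathsf{S4}_\Box$, under the usual interior semantics.
\end{corollary}

\begin{proof}
A consistent set of either logic is finitely satisfiable, by Theorem \ref{thm:BO} or by \cite{MT}, and is therefore $\SEL$-consistent. Apply Theorem \ref{thm:main}, noting that the truth of an $\cL_\Box$-formula at $(x,U)$ does not depend on $U$.
\end{proof}

\subsection{Limits of the theorem}\label{sec:limits}

Neither of the two hypotheses in (c) can be dropped, even in exchange for first countability. One formula witnesses both failures. Let $r$ abbreviate $\neg\Box p_1\land\neg\Box p_2\land\neg\Box p_3$, and let $\chi$ be
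\[
r\land\Box\bigwedge_{i<j}\neg(\Box p_i\land\Box p_j)\land\Box\Bigl(r\to\Diamond(r\land q)\land\Diamond(r\land\neg q)\land\bigwedge_{i}\Diamond\Box p_i\Bigr).
\]
This formula is consistent. Indeed, take the space $\{a_1,a_2,a_3,z,z'\}$ whose proper open subsets are the subsets of $\{a_1,a_2,a_3\}$. If $v(p_i)=\{a_i\}$ and $v(q)=\{z\}$, then $\chi$ holds at $z$.

A \textbf{Wada configuration} in a space consists of an open set $U$ and pairwise disjoint open sets $A_1,A_2,A_3\subseteq U$ such that $R=U\setminus(A_1\cup A_2\cup A_3)$ is nonempty, crowded, and contained in every $\Cl(A_i)$. Any scenario satisfying $\chi$ yields one. Take for $U$ a neighbourhood on which both boxed formulas hold, and for $A_i$ the part of $U$ where $\Box p_i$ holds. The conjuncts involving $q$ make $R$ crowded.

\begin{theorem}\label{thm:limits}
There are nonempty crowded first-countable spaces $X_1$ and $X_2$, with $X_1$ compact Hausdorff and $X_2$ monotonically normal, that contain no Wada configuration. Hence $\neg\chi$ is valid on both, and none of $\mathsf{S4}_\Box$, $\EL$ and $\SEL$ is complete for either.
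\end{theorem}

The constructions are in Appendices \ref{app:compact} and \ref{app:mn}. Both exploit the following property of a Wada configuration:
\begin{equation}\label{eq:wada}
U\cap\Cl(A_1)\cap\Cl(A_2)\subseteq\Cl(A_3).
\end{equation}
It holds because a point in the closure of two of the disjoint open sets $A_i$ belongs to none of them, and so lies in $R$. We defeat each candidate configuration by arranging for a point that violates \eqref{eq:wada}.

\section{Weaker Logics of Belief}\label{sec:weak}

For the logics in which belief is not definable, \cite{BO} evaluates formulas at triples $(x,U,V)$. Here $(x,U)$ is a scenario and the \emph{doxastic range} $V\subseteq U$ is open. The clauses for $K$ and $\Box$ are unchanged. It is proved in \cite{BO} that each logic in Table \ref{tbl:weak} is sound and complete for the class of all spaces, with the indicated triples and clause for $B$. (The last clause is stated there as ``$V\setminus\val{\phi}$ is nowhere dense'' and shown to be equivalent to the one given here.) Completeness and strong completeness for $X$ now refer to these semantics.

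\begin{table}[htp]
\centering
\begin{tabular}{lllll}
\toprule
Logic & Triples & $B\phi$ holds iff & Translation of $B\phi$ & $\theta$\\
\midrule
$\ELB$ & all & $V\subseteq\val{\phi}$ & $K(\Box d\to\phi)$ & $\top$\\
$\ELB+(\mathrm{D}_B)$ & $V\ne\emptyset$ & $V\subseteq\val{\phi}$ & $K(\Box d\to\phi)$ & $\neg K\neg\Box d$\\
$\ELB+(\mathrm{wF})$ & $U\subseteq\Cl(V)$ & $V\subseteq\val{\phi}$ & $K(\Box d\to\phi)$ & $K\Diamond\Box d$\\
$\ELB+(\mathrm{CB})$ & all & $V\subseteq\Cl(\Int\val{\phi})$ & $K(\Box d\to\Diamond\Box\phi)$ & $\top$\\
\bottomrule
\end{tabular}
\caption{The weaker logics, their semantics, and translations into $\cL_{K,\Box}$}\label{tbl:weak}
\end{table}

\begin{theorem}
Each logic in Table \ref{tbl:weak} is strongly complete for every space for which $\EL$ is. Moreover, Theorems \ref{thm:main} and \ref{thm:limits} hold with any of these logics in place of $\SEL$.
\end{theorem}

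\begin{proof}
Suppose that $\EL$ is strongly complete for $X$, and let $\Gamma$ be consistent in the given logic. After an injective renaming of primitive propositions, we may assume that some proposition $d$ does not occur in $\Gamma$. Let $\phi^*$ be the result of applying the translation in the table recursively to $\phi$. Given any model and scenario $(x,U)$, put $V=\val{\Box d}^U$. By induction on formulas $\phi$ not containing $d$,
\[
(x,U,V)\models\phi\quad\text{iff}\quad(x,U)\models\phi^*.
\]
Also, $(x,U,V)$ is of the required kind iff $(x,U)\models\theta$. Every triple arises in this way once we reset $v(d)$ to be $V$.

Each finite subset of $\Gamma$ is satisfiable at a triple of the required kind. So $\{\phi^*:\phi\in\Gamma\}\cup\{\theta\}$ is finitely satisfiable, hence $\EL$-consistent, hence satisfied in a model on $X$. The associated triple satisfies $\Gamma$. This proves the first claim, and with it the implication from (1) to (3) in Theorem \ref{thm:main}.

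The negative statements use only $\chi$ and $\Box\Diamond p\land\neg\Diamond\Box p$, whose truth does not depend on $V$. Both are satisfiable at triples with $V=U$, and so are consistent in all four logics.
\end{proof}

\section{Conclusion and Discussion}\label{sec:dis}

For four broad classes of spaces, fixing the space of evidence costs nothing unless the worlds that evidence can single out are dense. Every consistent theory of knowledge, knowability, and belief is then realized in the given space, under each of the five accounts of belief in \cite{BO}.

It matters that the epistemic range may be any open set. If $X$ is connected, the consistent formula $\neg Kp\land\neg K\neg p\land K(\Box p\lor\Box\neg p)$ is false at every scenario with range $X$. With the range fixed at $X$, the modality $K$ becomes the universal modality, and then no sound system is strongly complete for a compact, locally connected, crowded metric space \cite{GH17}. Theorem \ref{thm:main} shows that subset space semantics avoids this obstruction.

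We have not characterized the spaces for which $\SEL$ is strongly complete among \emph{all} topological spaces, and we do not claim that dissections are necessary. Theorem \ref{thm:limits} does show that the criterion of Theorem \ref{thm:main} cannot be extended to all compact, all first-countable, or all monotonically normal spaces. A characterization for any of these classes must take account of how open sets can share a boundary.

\begin{thebibliography}{99}

\bibitem{BBF} Baltag, A., Bezhanishvili, N., and Fern\'andez Gonz\'alez, S. (2019) The McKinsey--Tarski theorem for topological evidence logics. \emph{Proc.\ of WoLLIC 2019}, pp.\ 177--194, Springer.

\bibitem{Krull} Bezhanishvili, G., Bezhanishvili, N., Lucero-Bryan, J., and van Mill, J. (2017) Krull dimension in modal logic. \emph{Journal of Symbolic Logic}, \textbf{82}, 1356--1386.

\bibitem{BBLM} Bezhanishvili, G., Bezhanishvili, N., Lucero-Bryan, J., and van Mill, J. (2021) The McKinsey--Tarski theorem for locally compact ordered spaces. \emph{Bulletin of Symbolic Logic}, \textbf{27}, 187--211.

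\bibitem{BGLmetric} Bezhanishvili, G., Gabelaia, D., and Lucero-Bryan, J. (2015) Modal logics of metric spaces. \emph{Review of Symbolic Logic}, \textbf{8}, 178--191.

\bibitem{BGLabove} Bezhanishvili, G., Gabelaia, D., and Lucero-Bryan, J. (2015) Topological completeness of logics above S4. \emph{Journal of Symbolic Logic}, \textbf{80}, 520--566.

\bibitem{Bj} Bjorndahl, A. (2018) Topological subset space models for public announcements. \emph{Jaakko Hintikka on Knowledge and Game-Theoretical Semantics}, Springer.

\bibitem{BO} Bjorndahl, A. and \"Ozg\"un, A. (2016) Logic and topology for knowledge, knowability, and belief. arXiv:1612.02055.

\bibitem{BRV} Blackburn, P., de Rijke, M., and Venema, Y. (2001) \emph{Modal Logic}. Cambridge University Press.

\bibitem{Eng} Engelking, R. (1989) \emph{General Topology}. Heldermann.

\bibitem{GH17} Goldblatt, R. and Hodkinson, I. (2017) Spatial logic of tangled closure operators and modal mu-calculus. \emph{Annals of Pure and Applied Logic}, \textbf{168}, 1032--1090.

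\bibitem{GH20} Goldblatt, R. and Hodkinson, I. (2020) Strong completeness of modal logics over 0-dimensional metric spaces. \emph{Review of Symbolic Logic}, \textbf{13}, 611--632.

\bibitem{Gru} Gruenhage, G. (1984) Generalized metric spaces. \emph{Handbook of Set-Theoretic Topology}, pp.\ 423--501, North-Holland.

\bibitem{Kremer} Kremer, P. (2013) Strong completeness of S4 for any dense-in-itself metric space. \emph{Review of Symbolic Logic}, \textbf{6}, 545--570.

\bibitem{MT} McKinsey, J.~C.~C. and Tarski, A. (1944) The algebra of topology. \emph{Annals of Mathematics}, \textbf{45}, 141--191.

\bibitem{RS} Rasiowa, H. and Sikorski, R. (1963) \emph{The Mathematics of Metamathematics}. PWN.

\bibitem{Rudin} Rudin, M.~E. (2001) Nikiel's conjecture. \emph{Topology and its Applications}, \textbf{116}, 305--331.

\bibitem{Stal} Stalnaker, R. (2006) On logics of knowledge and belief. \emph{Philosophical Studies}, \textbf{128}, 169--199.

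\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Strong completeness from dissections}\label{app:logic}

We prove Proposition \ref{pro:logic}. Fix a dissectible open set $O\subseteq X$. The first lemma uses a standard maximality argument from the theory of resolvable spaces.

\begin{lemma}\label{lem:res}
$O$ can be partitioned into sets $E_0,E_1,\dots$, each dense in $O$.
\end{lemma}

\begin{proof}
Call a nonempty set $Y$ \emph{divisible} if it can be partitioned into sets $Y_0,Y_1,\dots$, each dense in $Y$. For any dissection, $\bigcup_sH_s$ is divisible: partition $\omega$ into infinite sets $I_k$, and let $Y_k$ be the union of the $H_s$ with $|s|\in I_k$. So every nonempty open subset of $O$ contains a divisible set. A maximal disjoint family of divisible subsets of $O$ therefore has dense union. Let $E_k$ be the union of the $k$th parts of its members, and add the remaining points of $O$ to $E_0$.
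\end{proof}

Let $\Gamma$ be $\EL$-consistent, and extend it to a maximal consistent set $\Gamma^*$. Let $W$ be the set of maximal consistent sets that include $\{\phi:K\phi\in\Gamma^*\}$. Write $w\le w'$ if $\Box\phi\in w$ always implies $\phi\in w'$. The usual canonical model arguments \cite[Chapter 4]{BRV} show that $\Gamma^*\in W$, that $\le$ is a preorder along which $\Box$-formulas persist, and that $W$ is upward closed (by $K\phi\to\Box\phi$). They also give, for $w\in W$,
\begin{align}
K\phi\in w&\quad\text{iff}\quad\phi\in w'\text{ for all }w'\in W,\label{eq:K}\\
\Box\phi\in w&\quad\text{iff}\quad\phi\in w'\text{ for all }w'\ge w.\notag
\end{align}
Since the language is countable, we can choose for each $w\in W$ a sequence $w^0,w^1,\ldots$ of elements above $w$ such that
\begin{equation}\label{eq:wit}
\Box\phi\notin w\quad\text{implies}\quad\phi\notin w^n\text{ for infinitely many }n.
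\end{equation}

Every nonempty chain $C\subseteq W$ has a \emph{limit}: an element of $W$ that contains a formula $\Box\phi$ iff some member of $C$ does. To see this, consider
\[
\{\Box\phi:\Box\phi\in w\text{ for some }w\in C\}\cup\{\neg\Box\phi:\Box\phi\notin w\text{ for all }w\in C\}.
\]
By persistence, each finite subset of this set is included in a member of $C$. So the set has a maximal consistent extension, which lies above every member of $C$ and hence in $W$. By Zorn's lemma, every element of $W$ is now below some $m$ that is \emph{maximal}, meaning that $m\le w$ implies $w\le m$.

\begin{lemma}\label{lem:label}
Let $U\subseteq O$ be an open set with a dissection, and let $u\in W$. There is a map $\ell\colon U\to W$ that takes the value $u$ and satisfies, for all $x\in U$ and all $\phi$,
\[
\Box\phi\in\ell(x)\quad\text{iff}\quad x\in\Int\{y\in U:\phi\in\ell(y)\}.
\]
\end{lemma}

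\begin{proof}
Put $u_\emptyset=u$, $u_{s0}=u_s$ and $u_{s1}=(u_s)^{|s|}$. Let $u_b$ be a limit of the chain $\{u_{b|n}:n\in\omega\}$. Then $s\sqsubseteq\sigma$ implies $u_s\le u_\sigma$. For each $\sigma$, choose a maximal $m_\sigma\ge u_\sigma$. Define
\[
\ell(x)=\begin{cases}u_\sigma&\text{if }x\in H_\sigma,\\ (m_\sigma)^n&\text{if }x\in\Int(F_\sigma)\cap E_n.\end{cases}
\]
The value $u$ is taken on $H_\emptyset\neq\emptyset$, and all values on $U_s$ lie above $u_s$. Let $P=\{y\in U:\phi\in\ell(y)\}$. We show that $x\in\Int(P)$ if $\Box\phi\in\ell(x)$, and that $x\in\Cl(U\setminus P)$ otherwise.

\emph{Case $x\in H_s$.} If $\Box\phi\in u_s$, then $x\in U_s\subseteq P$. Otherwise, \eqref{eq:wit} gives $k$ with $\phi\notin(u_s)^{|s|+k}=u_t$, where $t=s0^k1$. Hence $H_s\subseteq\Cl(H_t)\subseteq\Cl(U\setminus P)$.

\emph{Case $x\in H_b$.} If $\Box\phi\in u_b$, then $\Box\phi\in u_{b|n}$ for some $n$, and $x\in U_{b|n}\subseteq P$. Otherwise $\Box\phi$ belongs to no $u_{b|n}$. By the previous case, every $H_{b|n}$ is then contained in $\Cl(U\setminus P)$. By (D2), so is $H_b$.

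\emph{Case $x\in\Int(F_\sigma)$.} By maximality, all the $(m_\sigma)^n$ contain the same $\Box$-formulas as $m_\sigma$. If $\Box\phi\in m_\sigma$, then $\Int(F_\sigma)\subseteq P$. Otherwise $\phi\notin(m_\sigma)^n$ for some $n$, and $E_n\cap\Int(F_\sigma)$ is a subset of $U\setminus P$ that is dense in $\Int(F_\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:logic}]
Choose $w_0=\Gamma^*,w_1,w_2,\ldots$ in $W$ so that each formula belonging to some member of $W$ belongs to some $w_n$. For any dissection inside $O$, the sets $U_{0^n1}$ are nonempty, open and pairwise disjoint. So $O$ contains pairwise disjoint open sets $O_0,O_1,\dots$, each with a dissection. Apply Lemma \ref{lem:label} to $O_n$ and $w_n$, and combine the resulting maps into a map $\ell$ on $U=\bigcup_nO_n$. Put $v(p)=\{x\in U:p\in\ell(x)\}$.

By induction on $\phi$, we have $(x,U)\models\phi$ iff $\phi\in\ell(x)$, for all $x\in U$. The step for $\Box$ is Lemma \ref{lem:label}, since each $O_n$ is open. The step for $K$ follows from \eqref{eq:K}: if $\phi$ is missing from some member of $W$, then it is missing from some $w_n$, and $w_n$ is a value of $\ell$. Finally, $\Gamma$ holds at $(x,U)$ for any $x$ with $\ell(x)=\Gamma^*$.
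\end{proof}

\subsection{Metrizable, ordered, and monotonically normal spaces}\label{app:cut}

Cases (a)--(c) of Proposition \ref{pro:top} follow from a common property. Say that $O$ \emph{splits} a set $N$ if $N$ meets both $O$ and its complement.

\begin{definition}
A space has the \textbf{cutting property} if to each point $z$ and open $V\ni z$ one can assign an open set $\nu(z,V)\ni z$ so that the following holds. Every open set $O$ contains disjoint open sets $A,A'$ such that
\[
V\cap O\cap\Cl(A)\cap\Cl(A')\neq\emptyset\quad\text{whenever $O$ splits $\nu(z,V)$.}
\]
\end{definition}

\begin{lemma}\label{lem:cut}
In a crowded $T_1$ space with the cutting property, every nonempty open set is dissectible.
\end{lemma}

\begin{proof}
Given a nonempty open set $O$, pick $x\in O$ and put $U_\emptyset=O\setminus\{x\}$. Given $U_s$, let $A,A'\subseteq U_s$ be provided by the cutting property, and put
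\[
U_{s1}=U_s\setminus\Cl(A),\qquad U_{s0}=U_s\setminus\Cl(U_{s1}).
\]
Then $A\subseteq U_{s0}$, $A'\subseteq U_{s1}$, and $F_s=U_s\cap\Cl(A)\cap\Cl(U_{s1})$. In particular $F_s\subseteq\Cl(U_{si})\setminus U_{si}$ for $i=0,1$, so $F_s$ has empty interior and $H_s=F_s$. Moreover,
\begin{equation}\label{eq:cut}
V\cap H_s\neq\emptyset\quad\text{whenever $U_s$ splits $\nu(z,V)$.}
\end{equation}
If $z\in\Cl(U_s)\setminus U_s$, then $U_s$ splits every $\nu(z,V)$. Thus $\Cl(U_s)\setminus U_s\subseteq\Cl(H_s)$ for all $s$. Applied to $x$, this shows $H_\emptyset\ne\emptyset$. Applied to $s0$ and $s1$, it gives the rest of (D1).

For (D2), let $z\in H_b$ and let $V\ni z$ be open. Since $z\notin\Int(F_b)$, the set $\nu(z,V)$ is not contained in every $U_{b|n}$. So some $U_{b|n}$ splits it, and $V$ meets $H_{b|n}$ by \eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:go}
Crowded metrizable spaces and crowded GO-spaces have the cutting property.
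\end{lemma}

\begin{proof}
We first show that each point $x$ lies in the closures of two disjoint open sets $A_x,A'_x$.

In the metric case, take points $x_n\ne x$ whose distances from $x$ strictly decrease to $0$. Surround these distances by pairwise disjoint open intervals $I_n$. Let $A_x$ (respectively $A'_x$) consist of the points whose distance from $x$ lies in some $I_n$ with $n$ even (respectively odd).

In the ordered case, we may assume by symmetry that $x\in\Cl(\leftarrow,x)$. Then $(\leftarrow,x)$ has no greatest element, so it has a strictly increasing cofinal sequence $(y_\alpha)$ of limit length. The intervals $(y_\alpha,y_{\alpha+2})$ with $\alpha$ even are nonempty and pairwise disjoint, and each convex neighbourhood of $x$ contains all those from some index on. Let $A_x$ be the union of those with $\alpha\equiv0$, and $A'_x$ of those with $\alpha\equiv2\pmod 4$. Here an ordinal is read modulo $4$ through its finite part.

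It now suffices to define $\nu$ and to find, for each open $O$, a set $D\subseteq O$ such that
\begin{enumerate}
\item[(i)] the points $x\in D$ have pairwise disjoint open neighbourhoods $O_x\subseteq O$;
\item[(ii)] $D$ meets $V$ whenever $O$ splits $\nu(z,V)$.
\end{enumerate}
For then we can take $A=\bigcup_{x\in D}(A_x\cap O_x)$ and $A'=\bigcup_{x\in D}(A'_x\cap O_x)$. We may assume that $\emptyset\ne O\neq X$.

\emph{Metric spaces.} Write $\Ball(x,r)$ for an open ball. Choose $r$ with $\Ball(z,r)\subseteq V$ and put $\nu(z,V)=\Ball(z,r/4)$. Let $\delta(x)$ be the distance from $x$ to $X\setminus O$. Let $D\subseteq O$ be maximal such that the balls $O_x=\Ball(x,\delta(x)/4)$, for $x\in D$, are pairwise disjoint. If $O$ splits $\nu(z,V)$, pick $y\in O\cap\nu(z,V)$, so that $\delta(y)<r/2$. By maximality there is $x\in D$ with
\[
4\,d(x,y)<\delta(x)+\delta(y)\le2\delta(y)+d(x,y).
\]
Hence $d(x,y)<r/3$ and $x\in V$.

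\emph{GO-spaces.} Let $\nu(z,V)$ be a convex open neighbourhood of $z$ inside $V$. The maximal convex subsets $C$ of $O$ are open, and hence infinite. In each, choose a point $c$ that is not an endpoint of $C$, and let $C^+=C\cap(c,\rightarrow)$. If $C^+$ has a greatest element, put it into $D$, with neighbourhood $C^+$. Otherwise, take a strictly increasing cofinal sequence $(y_\alpha)$ in $C^+$. For each even $\alpha$, put $y_{\alpha+1}$ into $D$, with neighbourhood $(y_\alpha,y_{\alpha+2})$. Treat $C\cap(\leftarrow,c)$ symmetrically. Then (i) holds, and $D\cap C$ is cofinal and coinitial in each $C$. A convex set split by $O$ includes a nonempty initial or final segment of some $C$, which gives (ii).
\end{proof}

A continuous surjection is \emph{irreducible} if it maps no proper closed subset onto its range.

\begin{lemma}\label{lem:irr}
Let $\pi\colon L\to Y$ be a closed irreducible continuous surjection. If $L$ has the cutting property, so does $Y$.
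\end{lemma}

\begin{proof}
For open $G\subseteq L$, let $G^\#=\{y\in Y:\pi^{-1}(y)\subseteq G\}$. This set is open because $\pi$ is closed. It is nonempty whenever $G$ is, because $\pi$ is irreducible. Also $\pi(\Cl(G))\subseteq\Cl(G^\#)$: if an open set $V$ meets $\pi(\Cl(G))$, then $(G\cap\pi^{-1}(V))^\#$ is a nonempty subset of $G^\#\cap V$. Define
\[
\nu_Y(z,V)=\Bigl(\bigcup_{l\in\pi^{-1}(z)}\nu_L\bigl(l,\pi^{-1}(V)\bigr)\Bigr)^{\#}.
\]
Given an open $O\subseteq Y$, take $A,A'\subseteq\pi^{-1}(O)$ from the cutting property of $L$. Then $A^\#$ and $A'^\#$ are disjoint open subsets of $O$.

Suppose that $O$ splits $\nu_Y(z,V)$. Choose $y\in\nu_Y(z,V)$ so that exactly one of $y,z$ lies in $O$. A preimage of $y$ lies in $\nu_L(l,\pi^{-1}(V))$ for some $l\in\pi^{-1}(z)$, and so $\pi^{-1}(O)$ splits this set. Hence there is a point in $\pi^{-1}(V\cap O)\cap\Cl(A)\cap\Cl(A')$. Its image lies in $V\cap O\cap\Cl(A^\#)\cap\Cl(A'^\#)$.
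\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:top}, cases (a)--(c)]
Lemmas \ref{lem:cut} and \ref{lem:go} give (a) and (b). For (c), choose a nonempty open set $O$ with compact closure $Y$. Then $Y$ is crowded and monotonically normal, so by Theorem \ref{thm:rudin} it is a continuous image of a compact linearly ordered space. By compactness and Zorn's lemma, the map restricts to an irreducible surjection $\pi\colon L\to Y$ on a closed subspace $L$, and $\pi$ is a closed map.

The GO-space $L$ is crowded, since for an isolated point $l$ the set $\{l\}^\#$ would be an open singleton of $Y$. By Lemmas \ref{lem:go}, \ref{lem:irr} and \ref{lem:cut}, $O$ is dissectible in $Y$. As $O$ is open in $X$, it is dissectible in $X$.
\end{proof}

\subsection{Locally connected spaces}\label{app:lc}

Here we pull back a system of intervals along a real function. The function need not be open, and its fibres may have interior. This is why the definition of a dissection allows $F_s$ to have interior.

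For a nondegenerate closed interval $J$, carry out the middle-thirds construction in $J$. The closed intervals present at its finite stages, including $J$ itself, are the \emph{blocks} of $J$. The closures of the removed intervals are the \emph{gaps} of $J$. A gap is even or odd according to the stage at which it is removed. We use these elementary facts:
\begin{itemize}
\item the gaps are pairwise disjoint, and their interiors have dense union in $J$;
\item each block contains gaps of both parities, and an interior point of $J$ lying in no gap;
\item a nondegenerate subinterval of $J$ that is not contained in a gap contains a block.
\end{itemize}
Put $\cJ_\emptyset=\{[0,1]\}$. Let $\cJ_{s0}$ and $\cJ_{s1}$ consist of the even and the odd gaps, respectively, of members of $\cJ_s$. Each $\cJ_s$ is a disjoint family.

\begin{proof}[Proof of Proposition \ref{pro:top}, case (d)]
Let $X$ be crowded, locally connected and Tychonoff. It suffices to dissect each nonempty connected open set $U$. Such a set has at least two points, so there is a continuous surjection $g\colon U\to[0,1]$. Define
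\[
U_s=\{z\in U:\text{$g$ maps some neighbourhood of $z$ into a single member of $\cJ_s$}\}.
\]
These sets are open, $U_\emptyset=U$, and $U_{s0},U_{s1}$ are disjoint subsets of $U_s$.

\emph{Claim. If $N\subseteq U$ is open and connected, and $g(N)$ contains a block of some $J\in\cJ_s$, then $N$ meets $H_s$.}

Choose a number $a$ in that block which is interior to $J$ and lies in no gap of $J$. The set $N\cap g^{-1}(a)$ is a nonempty proper closed subset of $N$. So it contains a point $y$ at which $g$ is not locally constant. The choice of $a$ gives $y\in F_s$. Every sufficiently small connected open neighbourhood of $y$ is mapped onto a nondegenerate subinterval of $J$. This subinterval meets the interior of a gap, so the neighbourhood meets $U_{s0}\cup U_{s1}$. Thus $y\in H_s$, proving the claim.

Taking $N=U$ shows that $H_\emptyset\neq\emptyset$. Let $z\in H_s$, and let $N$ be a connected open neighbourhood of $z$, small enough that $g(N)\subseteq J$ for some $J\in\cJ_s$. The interval $g(N)$ is not contained in a gap of $J$, because $z\in F_s$. It is nondegenerate, for otherwise all points of $N$ would belong to the same sets $U_t$, giving $z\in\Int(F_s)$. So $g(N)$ contains a block of $J$, and hence a member of each of $\cJ_{s0}$ and $\cJ_{s1}$. By the claim, $N$ meets $H_{s0}$ and $H_{s1}$. This proves (D1).

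Let $z\in H_b$, and let $N\subseteq U$ be a connected open neighbourhood of $z$. Let $J_n$ be the member of $\cJ_{b|n}$ containing $g(z)$, so that $J_{n+1}$ is a gap of $J_n$. Since $N\not\subseteq F_b$, there is a last $n$ with $g(N)\subseteq J_n$. The interval $g(N)$ meets the gap $J_{n+1}$ without being contained in it. It is therefore nondegenerate and contained in no gap of $J_n$, so it contains a block of $J_n$. By the claim, $N$ meets $H_{b|n}$. This proves (D2).
\end{proof}

\subsection{The compact counterexample}\label{app:compact}

We split points of the Cantor space $2^\omega$ in two, as in the double arrow space and Fedorchuk's resolutions. The two sides of each split point are chosen by diagonalization. Write $\cont=2^{\aleph_0}$.

List as $(P_\alpha,Q_\alpha)$, for $\alpha<\cont$, all pairs of disjoint open subsets of $2^\omega$ whose closures have uncountable intersection. Each such intersection is closed, so it has size $\cont$. We can therefore choose distinct points $\xi_\alpha\in\Cl(P_\alpha)\cap\Cl(Q_\alpha)$. Note that $\xi_\alpha\notin P_\alpha\cup Q_\alpha$.

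Choose pairwise disjoint nonempty clopen sets $C_{\alpha,n}$ converging to $\xi_\alpha$, contained in $P_\alpha$ for even $n$ and in $Q_\alpha$ for odd $n$. Let $W_\alpha$ be the union of those with $n\equiv0,1\pmod4$. Then $W_\alpha\subseteq P_\alpha\cup Q_\alpha$ and $\Cl(W_\alpha)=W_\alpha\cup\{\xi_\alpha\}$. The point $\xi_\alpha$ lies in the closure of each of $W_\alpha\cap P_\alpha$, $W_\alpha\cap Q_\alpha$ and $2^\omega\setminus\Cl(W_\alpha)$. Put
\[
X_1=\{(x,h)\in2^\omega\times2^{\cont}:\text{for all $\alpha$ with $\xi_\alpha\ne x$, $h(\alpha)=1$ iff $x\in W_\alpha$}\},
\]
and let $\pi$ be the projection to $2^\omega$.

Since $W_\alpha$ is clopen in $2^\omega\setminus\{\xi_\alpha\}$, the set $X_1$ is closed in the product, and so is compact Hausdorff. There are two points over each $\xi_\alpha$ and one over every other point. If $\xi_\alpha\neq x$, the coordinate $h(\alpha)$ is constant over a neighbourhood of $x$. Hence, as $N$ ranges over the clopen neighbourhoods of $x$, a local base at $y=(x,h)$ is given by the sets
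\[
\begin{array}{ll}
\{y\}\cup\pi^{-1}(N\setminus\{x\})&\text{if $x$ is none of the $\xi_\alpha$,}\\
\{y\}\cup\pi^{-1}(N\cap W_\alpha)&\text{if $x=\xi_\alpha$ and $h(\alpha)=1$,}\\
\{y\}\cup\pi^{-1}(N\setminus\Cl(W_\alpha))&\text{if $x=\xi_\alpha$ and $h(\alpha)=0$.}
\end{array}
\]
So $X_1$ is first countable. Each basic neighbourhood, with $y$ removed, is the preimage of a nonempty open set. In particular $X_1$ is crowded.

Suppose that $U,A_1,A_2,A_3$ form a Wada configuration with remainder $R$. Since $R$ is crowded, the description of neighbourhoods gives a clopen $N\subseteq2^\omega$ such that $\pi^{-1}(N)$ is contained in $U$ and meets $R$. The set $R'=R\cap\pi^{-1}(N)$ is nonempty, compact and crowded. So it is uncountable, and so is $\pi(R')$.

Let $G_i$ be the largest open subset of $N$ with $\pi^{-1}(G_i)\subseteq A_i$. We have $R'\subseteq\Cl(A_i)$, and every nonempty open subset of $X_1$ contains the preimage of a nonempty open set. It follows that $\pi(R')\subseteq\Cl(G_i)$. Hence $(G_1,G_2)=(P_\alpha,Q_\alpha)$ for some $\alpha$, and $\xi_\alpha\in N$.

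Let $y=(\xi_\alpha,h)$ with $h(\alpha)=1$. Then $y\in U\cap\Cl(A_1)\cap\Cl(A_2)$, and in particular $y\notin A_3$. Since $\pi^{-1}(W_\alpha)\subseteq A_1\cup A_2$, the neighbourhood $\{y\}\cup\pi^{-1}(W_\alpha)$ misses $A_3$. This contradicts \eqref{eq:wada}, and proves Theorem \ref{thm:limits} for $X_1$. \qed

\subsection{The monotonically normal counterexample}\label{app:mn}

We refine the topology of a Hilbert space at certain points, again chosen by diagonalization. Each such point gets its own coordinate direction, and this is what preserves monotone normality.

Let $\HH$ be the real Hilbert space with an orthonormal basis of size $\cont$, so $|\HH|=\cont$. Throughout, $\Ball(x,r)$ is an open norm ball. For $n\ge1$ put
\[
\rho_n=10^{-n^2},\qquad\tau_n=2^{-n}\rho_n,\qquad\text{so that}\quad5\rho_{n+1}\le\tau_n.
\]

\paragraph{The space.}
Let $Q^1,Q^2$ be countable sets of pairs $(c,n)$, where $c\in\HH$ and $n\geq 1$. Say that $(Q^1,Q^2)$ \emph{catches} $x$ if, for each $i$, there are pairs $(c,n)\in Q^i$ with $n$ arbitrarily large and $\|x-c\|<3\rho_n$. Call $(Q^1,Q^2)$ a \emph{trap} if it catches $\cont$ points. There are at most $\cont$ traps. List them in order type at most $\cont$, and for the $\alpha$th trap choose recursively:
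\begin{itemize}
\item a point $\xi_\alpha$ that it catches, different from all earlier $\xi_\beta$;
\item an infinite set $S_\alpha$ of positive integers and, for $n\in S_\alpha$, pairs $(c_{\alpha,n},n)\in Q^1\cup Q^2$ with $\|\xi_\alpha-c_{\alpha,n}\|<3\rho_n$, infinitely many from each $Q^i$;
\item a basis vector $e_\alpha$, different from all earlier $e_\beta$ and orthogonal to all $c_{\beta,n}$ with $\beta\le\alpha$.
\end{itemize}
The last choice is possible because each vector has countable support. Put $y_{\alpha,n}=c_{\alpha,n}+\rho_ne_\alpha$. Then
\begin{equation}\label{eq:cell}
\Ball(y_{\alpha,n},\rho_n)\subseteq\Ball(c_{\alpha,n},2\rho_n)\subseteq\Ball(\xi_\alpha,5\rho_n).
\end{equation}
Comparing $e_\alpha$-coordinates gives
\begin{equation}\label{eq:far}
\|y_{\alpha,n}-y_{\beta,n}\|\ge\rho_n\qquad(\beta<\alpha,\ n\in S_\alpha\cap S_\beta).
\end{equation}

Call the points $\xi_\alpha$ \emph{special} and all other points \emph{ordinary}. The space $X_2$ has underlying set $\HH$. The basic neighbourhoods of an ordinary point are the balls around it. Those of a special point are the sets
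\[
V_k(\xi_\alpha)=\{\xi_\alpha\}\cup\bigcup_{n\in S_\alpha,\ n\ge k}\Ball(y_{\alpha,n},2^{-k}\rho_n)\qquad(k\ge1).
\]
These decrease with $k$, and $V_k(\xi_\alpha)\subseteq\Ball(\xi_\alpha,5\rho_k)$. Each basic neighbourhood of a point $x$, with $x$ removed, is a nonempty norm-open set. It follows that we have defined a crowded first-countable topology refining the norm topology, in which the basic neighbourhoods are open and every nonempty open set contains a ball.

\paragraph{Monotone normality.}
Let $V\ni x$ be open in $X_2$. If $x$ is special, take the least $k$ with $V_k(x)\subseteq V$ and put $\mu(x,V)=V_{k+1}(x)$. If $x$ is ordinary, take the least $n$ with $\Ball(x,6\rho_n)\subseteq V$ and put $\mu(x,V)=\Ball(x,\tau_n)$. In either case $\mu(x,V)\setminus\{x\}$ is covered by the balls $\Ball(y,s)$ displayed in its definition. Each of these comes with an index $n$, its \emph{level}, and satisfies
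\[
\tau_n\le s\le\rho_n/2,\qquad\Ball(y,s)\subseteq\Ball(x,5\rho_n),\qquad\Ball(y,2s)\subseteq V.
\]

Suppose that $z\in\mu(x,V)\cap\mu(x',V')$. We may assume that $x,x',z$ are distinct, since otherwise $x\in V'$ or $x'\in V$ at once. Then $z$ lies in such a ball $\Ball(y,s)$ of level $n$ for $x$, and in such a ball $\Ball(y',s')$ of level $n'$ for $x'$. Say $n\le n'$.
\begin{itemize}
\item If $n<n'$, then $\|x'-y\|<5\rho_{n'}+s\le\tau_n+s\le2s$, so $x'\in V$.
\item If $n=n'$ and $x$ is ordinary, then $\|x'-x\|<5\rho_n+\tau_n\le6\rho_n$, so $x'\in V$. Symmetrically, if $n=n'$ and $x'$ is ordinary, then $x\in V'$.
\item If $n=n'$ and both points are special, then $\|y-y'\|<s+s'\le\rho_n$, which contradicts \eqref{eq:far}.
\end{itemize}
So $X_2$ is monotonically normal.

\paragraph{No Wada configuration.}
Suppose that $U,A_1,A_2,A_3$ form a Wada configuration in $X_2$, with remainder $R$. Since $R$ is crowded and punctured basic neighbourhoods are norm-open, some ball $N\subseteq U$ meets $R$. From now on, topological terms refer to the norm unless $X_2$ is mentioned. Let $G_i$ be the interior of $A_i\cap N$, and put $P=N\setminus(G_1\cup G_2\cup G_3)$. Then $P\supseteq R\cap N\ne\emptyset$.

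\emph{Step 1. Every $p\in P$ lies in the closure of at least two of the $G_i$.} Otherwise some ball $N'\subseteq N$ around $p$ misses two of them, say $G_2$ and $G_3$. Every nonempty open subset of $X_2$ contains a ball, so $N'$ misses $A_2$ and $A_3$. It therefore misses $R$ as well. Thus $N'\subseteq A_1$ and $p\in G_1$, a contradiction.

Choose a point of $P$ lying in the closures of as few of the $G_i$ as possible, and a ball $N'\subseteq N$ around it that meets only those $G_i$. By minimality, all points of $P'=P\cap N'$ lie in the closures of the same $G_i$. After renumbering, $P'\subseteq\Cl(G_1)\cap\Cl(G_2)$. The set $P'$ is closed in $N'$, hence completely metrizable. It is also crowded. Indeed, a punctured ball in $N'$ that missed $P$ would, being connected, lie in a single $G_i$, and by Step 1 its centre could not belong to $P$.

For $i=1,2$ and $m\ge1$, define the open set
\[
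T_{i,m}=\bigcup\{\Ball(c,3\rho_n):n\ge m,\ \Ball(c,2\rho_n)\subseteq G_i\}.
\]

\emph{Step 2. $T_{i,m}\cap P'$ is dense in $P'$.} Let $p\in P'$, and let $\varepsilon>0$ satisfy $\Ball(p,3\varepsilon)\subseteq N'$. Pick $a\in G_i$ with $\|a-p\|<\varepsilon$, and let $t$ be the distance from $a$ to $\HH\setminus G_i$. Then $0<t<\varepsilon$. Choose $n\ge m$ with $2\rho_n<t$, and a point outside $G_i$ at distance less than $t+\rho_n$ from $a$. Let $q$ be the first point outside $G_i$ on the segment from $a$ to that point.

Then $q$ lies on the boundary of $G_i$ and $\|q-p\|<3\varepsilon$, so $q\in P'$. Let $c$ be the point of the segment $[a,q]$ at distance $t-2\rho_n$ from $a$. We have $\Ball(c,2\rho_n)\subseteq\Ball(a,t)\subseteq G_i$ and $\|q-c\|<3\rho_n$. Thus $q\in T_{i,m}$, as required.

\emph{Step 3. A trap.} By the Baire category theorem, $P'\cap\bigcap_{i,m}T_{i,m}$ is a dense $G_\delta$ in $P'$. It is therefore a nonempty, crowded, completely metrizable space, and so contains a Cantor set $C$. For each $i$ and $m$, cover $C$ by finitely many of the balls $\Ball(c,3\rho_n)$ defining $T_{i,m}$, each meeting $C$. Let $Q^i$ collect the pairs $(c,n)$ used for $i$, as $m$ varies.

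The pair $(Q^1,Q^2)$ catches every point of $C$. Conversely, a point that it catches is within $6\rho_n$ of $C$ for arbitrarily large $n$, and so lies in $C$. Thus it is a trap, say the $\alpha$th, and $\xi_\alpha\in C\subseteq U$.

By \eqref{eq:cell}, each set $V_k(\xi_\alpha)\setminus\{\xi_\alpha\}$ is contained in $G_1\cup G_2$ and meets both $G_1$ and $G_2$. So, in $X_2$, the point $\xi_\alpha$ lies in the closures of $A_1$ and $A_2$ but not in the closure of $A_3$. This contradicts \eqref{eq:wada} and completes the proof of Theorem \ref{thm:limits}. \qed

\end{document}
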